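\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,noend]{algorithm2e}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Diag}{Diag}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Euler's Identity for Greedy Experimental Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the guarantee of Mariet and Sra for greedy experimental design under elementary symmetric polynomial criteria. The criterion is a quotient of two polynomials in the weights of the experiments, each homogeneous and affine in every weight. Deleting an experiment therefore subtracts a partial derivative, and Euler's identity adds up these derivatives. This yields the theorem for every order and every feasible starting set, with no volume sampling, Cauchy--Binet expansion or inverse update formula. As byproducts, we recover the volume sampling bound and geodesic log-convexity, and slightly sharpen the approximation ratio obtained from the convex relaxation.
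\end{abstract}

\section{Introduction}

Optimal experimental design asks which $k$ out of $n$ noisy linear measurements $x_i^\top\theta$ should be made in order to estimate $\theta\in\reals^m$~\citep{puk}. With independent noise of unit variance, the least squares estimate from a set $S$ has covariance $A_S^{-1}$, where
\[
A_S=\sum\nolimits_{i\in S}x_ix_i^\top .
\]
\citet{ms} score a design by $E_\ell(A_S^{-1})$, the elementary symmetric polynomial (ESP) of order $\ell$ in the eigenvalues of the covariance. The orders $\ell=1$ and $\ell=m$ give A- and D-optimal design. Their main theorem~\citep[Thm.~4.3]{ms} states that greedily deleting experiments, from $n_0$ down to $k$, multiplies this score by at most
\[
\prod\nolimits_{j=1}^{\ell}\frac{n_0-m+j}{k-m+j}.
\]

For $\ell=1$ the bound goes back to \citet{hm} and \citet{ab}; \citet{wys} combined it with a convex relaxation. \citet{dw} gave a short Sherman--Morrison proof that one randomized deletion multiplies the expected covariance of an $s$-element design by at most $1+\frac1{s-m}$; see~\citep{ko} for the link with the greedy rule. Together with the concavity of $E_\ell^{1/\ell}$~\citep{ml}, this gives a factor $(1+\frac1{s-m})^\ell$ per deletion. For $\ell>1$ that falls short of the factor $1+\frac{\ell}{s-m}$ which the theorem requires.

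The proof in~\citep{ms} for general $\ell$ first computes an expectation under volume sampling. It expands over subsets of columns, expands again over subsets of rows by Cauchy--Binet, counts supersets, and undoes both expansions. \citet{nst} organize such computations more compactly, still through a Cauchy--Binet sum over subsets. They and \citet{lwz} obtain better approximation ratios with other algorithms.

Our proof expands nothing. It obtains the identity
\begin{equation}\label{eq:intro}
\sum\nolimits_{i\in S}E_d(A_{S\setminus i})=(|S|-d)\,E_d(A_S)
\end{equation}
from Euler's formula for homogeneous functions, and divides the case $d=m-\ell$ by the case $d=m$.

The ingredients are classical. Identity~\eqref{eq:intro} is equivalent to Thompson's formula for the sum of the characteristic polynomials of the principal submatrices of a Gram matrix (see~\citep{rav}), and the case $d=m$ normalizes the sampler of~\citep{dw}. Affinity of the determinant along rank-one directions underlies the mixed characteristic polynomials of~\citep{mss}. Averaging a numerator and a denominator separately is a familiar step, used for instance for A-optimal design in~\citep{lwz}. What we add is the direct derivation of the ESP guarantee from these facts, which we have not found in the literature.

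\medskip\noindent\textbf{Contributions}
\begin{itemize}
\item We prove the greedy bound in full, including the case where some deletions make the design singular (Theorem~\ref{thm:greedy}). The entire argument consists of Proposition~\ref{prop:basic}(i)--(iii) and Appendices~\ref{app:lemma}--\ref{app:thm}.
\item We bound the support of the relaxed solution without gradients or KKT conditions. The resulting approximation guarantee (Theorem~\ref{thm:approx}) slightly improves~\citep[Thm.~4.4]{ms}.
\item We derive the volume sampling lemma and the geodesic log-convexity of~\citep{ms} from the same two properties of $E_d$.
\end{itemize}

\section{Preliminaries}

For a symmetric $m\times m$ matrix $M$ with eigenvalues $\lambda_1,\dots,\lambda_m$ and for $0\le d\le m$, let
\[
E_d(M)=e_d(\lambda)=\sum_{|I|=d}\ \prod_{j\in I}\lambda_j .
\]
Thus $E_0=1$, $E_m=\det$, and $E_d(M)\ge0$ when $M\succeq0$. We write $S\setminus i$ for $S\setminus\{i\}$, $\one$ for the all-ones vector, and $\|z\|_0$ for the size of the support of $z$.

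\begin{prop}\label{prop:basic}
Let $M$ be symmetric and $0\le d\le m$.
\begin{enumerate}
\item[(i)] $E_d$ is a homogeneous polynomial of degree $d$ in the entries of $M$.
\item[(ii)] For every $x\in\reals^m$, the map $u\mapsto E_d(M+uxx^\top)$ is affine.
\item[(iii)] If $M\succ0$, then $E_d(M^{-1})=E_{m-d}(M)/\det M$.
\item[(iv)] If $M'\succeq M\succ0$ and $d\ge1$, then $E_d(M'^{-1})\le E_d(M^{-1})$, strictly unless $M'=M$.
\end{enumerate}
\end{prop}

\begin{proof}
$E_d(M)$ is the coefficient of $t^{m-d}$ in $\det(tI+M)=\prod_j(t+\lambda_j)$, which gives (i). In an orthonormal basis whose first vector is parallel to $x$, the variable $u$ occurs in only one entry of $tI+M+uxx^\top$, which gives (ii). For (iii), pair each $I$ with its complement. For (iv), each ordered eigenvalue of $M'$ is at least that of $M$; if $M'\ne M$, comparing traces shows that one is larger.
\end{proof}

\section{ESP-design}

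\subsection{Problem formulation}

Let $X\in\reals^{n\times m}$ have rank $m$ and rows $x_i^\top$. Fix integers $m\le k\le n$ and $1\le\ell\le m$. Call $S\subseteq\{1,\dots,n\}$ \emph{feasible} if $A_S\succ0$. The ESP-design problem is to minimize
\[
f_\ell(S)=\tfrac1\ell\log E_\ell(A_S^{-1})
\]
over feasible sets of size at most $k$. Let $S^*$ be a minimizer.

\subsection{Continuous relaxation}

This subsection only supplies a starting set for the greedy algorithm; Theorem~\ref{thm:greedy} does not depend on it. With $A(z)=\sum_iz_ix_ix_i^\top$, the relaxed problem is
\begin{equation}\label{eq:relax}
\min\bigl\{E_\ell(A(z)^{-1}) : z\in[0,1]^n,\ \one^\top z\le k,\ A(z)\succ0\bigr\}.
\end{equation}
The minimum is attained, because $A(z)\preceq X^\top X$ forces the objective to diverge as $A(z)$ becomes singular. Put $N=m(m+1)/2$ and $\tilde\phi(x)=(xx^\top,1)$, a vector in a space of dimension $N+1$. Up to scaling of coordinates, this is the map used in~\citep{ms}.

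\begin{theorem}\label{thm:support}
Let $z^*$ solve~\eqref{eq:relax}. Every point of the polytope
\[
\mathcal Z=\{z\in[0,1]^n : A(z)=A(z^*),\ \one^\top z=\one^\top z^*\}
\]
is also a solution, and:
\begin{enumerate}
\item[(a)] Every vertex $z$ of $\mathcal Z$ has $\|z\|_0\le k+N$. In particular, $\|z^*\|_0\le k+N$ if the solution is unique.
\item[(b)] If any $N+1$ of the vectors $\tilde\phi(x_i)$ are linearly independent, then $\|z^*\|_0\le k+N$.
\end{enumerate}
\end{theorem}

The bound is that of~\citep{wys} and~\citep[Thm.~3.6]{ms}. We prove it in Appendix~\ref{app:support} by the usual Carath\'eodory argument (compare~\citep{puk,harman}).

\begin{rmk}
The hypothesis printed in~\citep{ms} involves $N$ rows, but the proof there inverts a matrix with $N+1$ rows, as in (b). With only $N$ rows the support bound can fail for a non-unique solution: take $m=1$, all $x_i=1$, $n\ge k+2$ and $z^*=\frac kn\one$. Part (a) needs no independence hypothesis.
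\end{rmk}

\section{Algorithms and analysis}

\subsection{Greedy approach}

\begin{algorithm}[H]
\DontPrintSemicolon
\KwIn{a feasible set $S_0$ and a budget $k\ge m$}
$S\leftarrow S_0$\;
\While{$|S|>k$}{
  among the feasible sets $S\setminus i$, $i\in S$, replace $S$ by one with the least value of $f_\ell$\;
}
\KwRet{$S^+=S$}
\caption{Greedy deletion~\citep{ms}}
\label{alg:greedy}
\end{algorithm}

\medskip
The analysis needs a single identity, which holds whether or not the matrices in it are invertible.

\begin{lemma}\label{lem:euler}
For every set $S$ of size $s$ and every $0\le d\le m$,
\[
\sum\nolimits_{i\in S}E_d(A_{S\setminus i})=(s-d)\,E_d(A_S).
\]
\end{lemma}

By Proposition~\ref{prop:basic}(iii), the score of a design is $E_{m-\ell}/E_m$. Summing over all deletions multiplies the numerator by $s-m+\ell$ and the denominator by $s-m$. The best deletion therefore costs at most the quotient of these two numbers, and the quotients telescope. Appendix~\ref{app:greedy} contains the proofs for this section.

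\begin{theorem}[{\citealp[Thm.~4.3]{ms}}]\label{thm:greedy}
Let $S_0$ be feasible, of size $n_0\ge k$. Then Algorithm~\ref{alg:greedy} always has a feasible deletion available and, however ties are broken, returns a set $S^+$ of size $k$ with
\[
E_\ell(A_{S^+}^{-1})\le\prod_{j=1}^{\ell}\frac{n_0-m+j}{k-m+j}\cdot E_\ell(A_{S_0}^{-1}).
\]
\end{theorem}

Starting from the relaxation removes the dependence on $n_0$.

\begin{theorem}\label{thm:approx}
Let $z^*$ be a solution of~\eqref{eq:relax} as in Theorem~\ref{thm:support}(a) or (b). Algorithm~\ref{alg:greedy}, started from the support of $z^*$, returns $S^+$ with
\[
f_\ell(S^+)\le f_\ell(S^*)+\log\frac{k+m(m-1)/2+1}{k-m+1}.
\]
\end{theorem}

The corresponding bound in~\citep[Thm.~4.4]{ms} has $\ell$ in place of the $1$ in the numerator.

\subsection{Computational considerations}

Proposition~\ref{prop:basic}(ii) gives $E_d(A_{S\setminus i})=E_d(A_S)-x_i^\top\nabla E_d(A_S)\,x_i$. If $A_S=U\Diag(\lambda)U^\top$ with $U$ orthogonal, then $\nabla E_d(A_S)=U\Diag(\nabla e_d(\lambda))U^\top$~\citep{lewis}. One eigendecomposition thus suffices to score all $s$ deletions in $O(sm^2)$ operations, and a full run costs $O(n_0^2m^2)$.

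\section{Further implications}

The lemma from which~\citep{ms} deduces Theorem~\ref{thm:greedy} can be recovered by iterating Lemma~\ref{lem:euler}.

\begin{corr}[{\citealp[Lemma~4.2]{ms}}]\label{cor:vol}
Draw a set $S$ of size $k$ with probability proportional to $\det A_S$. Then
\[
\mathbb E\bigl[E_\ell(A_S^{-1})\bigr]\le\prod_{j=1}^\ell\frac{n-m+j}{k-m+j}\cdot E_\ell\bigl((X^\top X)^{-1}\bigr),
\]
and equality holds if all sets of size $k$ are feasible.
\end{corr}

Homogeneity and rank-one affinity also give geodesic log-convexity, without tensor powers. Write $P\#_tQ=P^{1/2}(P^{-1/2}QP^{-1/2})^tP^{1/2}$.

\begin{corr}[{\citealp[Lemma~3.3]{ms}}]\label{cor:geo}
For $P,Q\succ0$ and $0\le t\le1$, we have $E_\ell(P\#_tQ)\le E_\ell(P)^{1-t}E_\ell(Q)^t$.
\end{corr}

Both corollaries are proved in Appendix~\ref{app:further}.

\section{Conclusion}

The greedy guarantee for ESP-design follows from Euler's identity, and the two degrees $m-\ell$ and $m$ determine its constant. The proof uses only that the numerator $E_{m-\ell}$ is homogeneous, affine along rank-one directions, and nonnegative on positive semidefinite matrices. Theorem~\ref{thm:greedy} therefore holds verbatim for any criterion of the form $p(A_S)/\det A_S$ in which the polynomial $p$ has these properties and degree $m-\ell$. By~\citep[Lemma~4]{harman}, this includes Harman's compound determinant criteria of degree $\ell$. We have not revisited the randomized rounding scheme or the dual problem studied in~\citep{ms}.

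{\small
\begin{thebibliography}{14}
\bibitem[Avron and Boutsidis(2013)]{ab} H.~Avron and C.~Boutsidis. Faster subset selection for matrices and applications. \emph{SIAM J. Matrix Anal. Appl.}, 34(4):1464--1499, 2013.
\bibitem[de Hoog and Mattheij(2007)]{hm} F.~R. de Hoog and R.~M.~M. Mattheij. Subset selection for matrices. \emph{Linear Algebra Appl.}, 422:349--359, 2007.
\bibitem[Derezi\'nski and Warmuth(2017)]{dw} M.~Derezi\'nski and M.~K. Warmuth. Unbiased estimates for linear regression via volume sampling. arXiv:1705.06908, 2017.
\bibitem[Harman(2026)]{harman} R.~Harman. Compound determinant criteria for optimal experimental design. arXiv:2612.50308.
\bibitem[Kozyrev and Osinsky(2026)]{ko} I.~Kozyrev and A.~Osinsky. Subset selection for matrices by volume sampling. arXiv:2610.08576, 2026.
\bibitem[Lau et~al.(2025)]{lwz} L.~C. Lau, R.~Wang, and H.~Zhou. Experimental design using interlacing polynomials. In \emph{SOSA}, pages 452--464, 2025.
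\bibitem[Lewis(1996)]{lewis} A.~S. Lewis. Derivatives of spectral functions. \emph{Math. Oper. Res.}, 21(3):576--588, 1996.
\bibitem[Marcus et~al.(2015)]{mss} A.~W. Marcus, D.~A. Spielman, and N.~Srivastava. Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem. \emph{Ann. of Math.}, 182:327--350, 2015.
\bibitem[Marcus and Lopes(1957)]{ml} M.~Marcus and L.~Lopes. Inequalities for symmetric functions and Hermitian matrices. \emph{Canad. J. Math.}, 9:305--312, 1957.
\bibitem[Mariet and Sra(2017)]{ms} Z.~Mariet and S.~Sra. Elementary symmetric polynomials for optimal experimental design. arXiv:1705.09677, 2017.
\bibitem[Nikolov et~al.(2019)]{nst} A.~Nikolov, M.~Singh, and U.~T. Tantipongpipat. Proportional volume sampling and approximation algorithms for A-optimal design. In \emph{SODA}, pages 1369--1386, 2019.
\bibitem[Pukelsheim(2006)]{puk} F.~Pukelsheim. \emph{Optimal Design of Experiments}. SIAM, 2006.
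\bibitem[Ravichandran(2016)]{rav} M.~Ravichandran. Principal submatrices, restricted invertibility and a quantitative Gauss--Lucas theorem. arXiv:1609.04187, 2016.
\bibitem[Wang et~al.(2016)]{wys} Y.~Wang, A.~W. Yu, and A.~Singh. On computationally tractable selection of experiments in measurement-constrained regression models. arXiv:1601.02068, 2016.
\end{thebibliography}}

\appendix

\section{The support of a relaxed solution}\label{app:support}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
All points of $\mathcal Z$ satisfy the constraints of~\eqref{eq:relax} and have the same objective value as $z^*$. For a solution $z$, let $F=\{i:0<z_i<1\}$. If $F$ is empty, then $\|z\|_0\le k$. Otherwise at most $k-1$ coordinates equal $1$, so $\|z\|_0\le k-1+|F|$. It suffices to show that $|F|\le N+1$.

(a) If $|F|>N+1$, there is a nonzero $v$ supported on $F$ with $\sum_iv_i\tilde\phi(x_i)=0$. Then $z\pm\epsilon v\in\mathcal Z$ for small $\epsilon>0$, so $z$ is not a vertex.

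(b) Take $z=z^*$ and suppose that $F$ contains a set $J$ of size $N+1$. The matrices $x_ix_i^\top$, $i\in J$, are linearly dependent, so $A(v)=0$ for some nonzero $v$ supported on $J$. The hypothesis gives $\one^\top v\ne0$, and we rescale so that $\one^\top v=-1$. Since $|J|\ge2$, the hypothesis also gives some $j\in J$ with $x_j\ne0$. Let $\delta_j$ be the $j$-th unit vector. For small $\epsilon>0$, the point $z^*+\epsilon(v+\delta_j)$ satisfies the constraints and has matrix $A(z^*)+\epsilon x_jx_j^\top$. By Proposition~\ref{prop:basic}(iv), this contradicts optimality.
\end{proof}

\section{Analysis of the greedy algorithm}\label{app:greedy}

\subsection{Proof of Lemma~\ref{lem:euler}}\label{app:lemma}

Let $p(z)=E_d\bigl(\sum_{i\in S}z_ix_ix_i^\top\bigr)$. Since $p$ is affine in each $z_i$, we have $E_d(A_{S\setminus i})=p(\one)-\partial_ip(\one)$. Since $p$ is homogeneous of degree $d$, Euler's identity gives $\sum_i\partial_ip(\one)=d\,p(\one)$. Sum over $i\in S$.\qed

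\subsection{Proof of Theorem~\ref{thm:greedy}}\label{app:thm}

Let $S$ be the current set, feasible and of size $s>k\ge m$. By Lemma~\ref{lem:euler}, $\sum_i\det A_{S\setminus i}=(s-m)\det A_S>0$, so some deletion is feasible. Let $\mu$ be the least value of $E_\ell(A_{S\setminus i}^{-1})$ over the feasible deletions. Then
\[
\mu\det A_{S\setminus i}\le E_{m-\ell}(A_{S\setminus i})\qquad\text{for every }i\in S.
\]
For a feasible deletion this follows from Proposition~\ref{prop:basic}(iii), and for any other deletion the left side is zero. Summing over $i$ by Lemma~\ref{lem:euler} gives $\mu\,(s-m)\det A_S\le(s-m+\ell)E_{m-\ell}(A_S)$. Hence
\begin{equation}\label{eq:step}
\mu\le\frac{s-m+\ell}{s-m}\,E_\ell(A_S^{-1})=\frac{w(s)}{w(s-1)}\,E_\ell(A_S^{-1}),
\qquad w(s)=\prod_{j=1}^\ell(s-m+j).
\end{equation}
The factors for $s=n_0,\dots,k+1$ multiply to $w(n_0)/w(k)$.\qed

\subsection{Proof of Theorem~\ref{thm:approx}}

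Let $S_0$ be the support of $z^*$ and $n_0=|S_0|\le k+N$. We have $A_{S_0}\succeq A(z^*)\succ0$, and the indicator vector of $S^*$ is admissible in~\eqref{eq:relax}. So $f_\ell(S_0)\le f_\ell(S^*)$ by Proposition~\ref{prop:basic}(iv). If $n_0\le k$, then $S^+=S_0$ and we are done. Otherwise apply Theorem~\ref{thm:greedy}, in which each of the $\ell$ factors satisfies
\[
\frac{n_0-m+j}{k-m+j}\le1+\frac N{k-m+1}=\frac{k+m(m-1)/2+1}{k-m+1}.
\]
Take logarithms and divide by $\ell$.\qed

\section{Volume sampling and geodesic convexity}\label{app:further}

\begin{proof}[Proof of Corollary~\ref{cor:vol}]
Apply Lemma~\ref{lem:euler} $n-k$ times, starting from the full set. Each set of size $k$ is reached through $(n-k)!$ orders of deletion, so
\[
(n-k)!\sum_{|S|=k}E_d(A_S)=\prod_{s=k+1}^n(s-d)\cdot E_d(X^\top X).
\]
By Proposition~\ref{prop:basic}(iii), the expectation is at most $\sum_{|S|=k}E_{m-\ell}(A_S)\big/\sum_{|S|=k}E_m(A_S)$, with equality if no $A_S$ is singular. By the display, this quotient equals $\frac{w(n)}{w(k)}E_\ell((X^\top X)^{-1})$, with $w$ as in~\eqref{eq:step}.
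\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:geo}]
We use the standard simultaneous diagonalization. Write $P^{-1/2}QP^{-1/2}=U\Diag(a)U^\top$ with $U$ orthogonal and all $a_j>0$, and let $c_j$ be the columns of $P^{1/2}U$. Then $P\#_tQ=\sum_ja_j^tc_jc_j^\top$. By Proposition~\ref{prop:basic}(i)--(ii),
\[
E_\ell\Bigl(\sum\nolimits_jz_jc_jc_j^\top\Bigr)=\sum_{|T|=\ell}b_T\prod_{j\in T}z_j
\]
for some coefficients $b_T$. Evaluating at the indicator vector of $T$ shows that $b_T\ge0$. With $a_T=\prod_{j\in T}a_j$, H\"older's inequality gives
\[
E_\ell(P\#_tQ)=\sum_Tb_Ta_T^t\le\Bigl(\sum_Tb_T\Bigr)^{1-t}\Bigl(\sum_Tb_Ta_T\Bigr)^t=E_\ell(P)^{1-t}E_\ell(Q)^t.\qedhere
\]
\end{proof}

\end{document}
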